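\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Correlation functions from the inversion relation]
{Correlation functions of the supersymmetric\\ XYZ spin chain from the inversion relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagendorf and Rosengren expressed the nearest-neighbour correlation functions of the periodic supersymmetric XYZ chain of odd length through the Painlev\'e VI tau functions $s_n$ and $\bar s_n$. Their derivation depends on an unproved assumption about Baxter's $TQ$-relation. We give a short proof of their formula that needs no such assumption. Linearizing the inversion relation of the eight-vertex model leads to an interpolation problem for elliptic functions. We solve it by a rational recursion, from which the Toda equations defining $s_n$ and $\bar s_n$ follow directly.
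\end{abstract}

\maketitle

\section{Introduction}

Ground-state correlation functions of an interacting spin chain can seldom be written in closed form at finite length. The periodic XYZ chain is an exception when its length $L=2n+1$ is odd and its couplings lie on the cone
\begin{equation}\label{cone}
J_xJ_y+J_xJ_z+J_yJ_z=0,\qquad J_x+J_y+J_z>0.
\end{equation}
On this cone, Baxter \cite{b1} found the value $-(J_x+J_y+J_z)/2$ for the energy per site of the infinite chain. Stroganov \cite{st2} conjectured that there is no finite-size correction for odd $L$. Hagendorf and Li\'enardy \cite{hl} proved this by means of the lattice supersymmetry found in \cite{hf}.

The same chain is tied to the Painlev\'e VI equation. In their study of the $TQ$-relation, Bazhanov and Mangazeev \cite{bm1,bm2} met two sequences of polynomials, $s_n$ and $\bar s_n$. They conjectured Toda-type recursions that identify these polynomials with tau functions, and Rosengren \cite{r} proved the recursions.

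Extending Stroganov's computation for the XXZ chain \cite{st2,st3}, Hagendorf and Rosengren \cite{hr} expressed the nearest-neighbour correlation functions through the ratio $\bar s_n\bar s_{-n-1}/s_ns_{-n-1}$. Theirs is the only derivation that we know of. It assumes that the $TQ$-relation has a solution depending analytically on the crossing parameter $\eta$ near the supersymmetric value \cite[Assumption 3.4]{hr}. It then proceeds through a differential-difference equation for this solution, a series of theta function identities, and the theory of multivariable polynomials summarized in \cite{r}.

In this paper we prove the formula unconditionally, see Theorem \ref{main}, and without any of these tools. From the theory of lattice models we quote only the standard commuting family of transfer matrices and the results of \cite{hl}, both of which are also used in \cite{hr}. About $s_n$ and $\bar s_n$ we use only their defining recursions.

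The results are stated in \S\ref{results}. In \S\ref{computation} we start, as in \cite{st3,hr}, from the Hellmann--Feynman theorem, which calls for the $\eta$-derivative of the transfer-matrix eigenvalue. We obtain this derivative from the inversion relation. Unlike the $TQ$-relation, it involves nothing but the eigenvalue, so it can be differentiated freely. The outcome is a linear interpolation problem for an elliptic function. By counting poles of quadratic expressions in its solutions, we find a rational recursion in $n$. In \S\ref{tau} we show by elementary algebra that this recursion implies the Toda equations. The few facts about $\wp$ that we need are collected in Appendix \ref{app}.

Several ideas are borrowed from elsewhere. The inversion method goes back to Stroganov \cite{st1}, and our proof of the inversion relation is the usual fusion argument \cite{krs}. Razumov and Stroganov \cite{rs} used the relation to motivate the simple eigenvalue at the supersymmetric point; see also \cite{nt} for the spectrum of inhomogeneous chains of odd length. Our pole counting is in the spirit of Laguerre's method for orthogonal polynomials \cite{m}. The differential system in Lemma \ref{ode} is a non-autonomous Euler top, a well-known form of Painlev\'e VI \cite{d,t}. The passage from B\"acklund transformations to Toda equations is due to Okamoto \cite{o} and was applied to the present recursions in \cite{bm2}. We prove what we need of all this directly.

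Two questions are left open. First, we bypass the assumption of \cite{hr} and do not decide whether it holds. Second, by conjectures of Mangazeev and Bazhanov \cite{mb}, the quantity $\zeta p_n$ from our recursion \eqref{rec} should be a ratio of two components of the ground state. One would like to see the recursion at the level of the eigenvectors.

\section{Statement of results}\label{results}

\subsection{The correlation functions}
Throughout, $(a,b,c)$ denotes a permutation of $(x,y,z)$. For $L=2n+1$, we consider the Hamiltonian
$$\mathbf H=-\frac12\sum_{j=1}^L\sum_{a}J_a\,\sigma_j^a\sigma_{j+1}^a$$
on $(\mathbb C^2)^{\otimes L}$, where $\sigma_j^a$ are the Pauli matrices at site $j$ and $\sigma_{L+1}^a=\sigma_1^a$. Up to a positive factor, the cone \eqref{cone} is parametrized by
\begin{equation}\label{par}
J_x=1+\zeta,\qquad J_y=1-\zeta,\qquad J_z=\frac{\zeta^2-1}2,
\end{equation}
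with $\zeta$ real, together with the limit $\zeta=\infty$.

By \cite{hl}, the lowest eigenvalue of $\mathbf H$ on the cone is $-L(J_x+J_y+J_z)/2$, and its multiplicity is two. (The points $\zeta=0,\infty$ are excluded in \cite{hl}, but a global spin rotation takes them to $\zeta=3,1$.) The operators $\sigma_j^a\sigma_{j+1}^a$ preserve the parity of the number of down spins. They also commute with $\prod_j\sigma^x_j$, which exchanges the two parity sectors. Hence each sector contains a single ground state, which is an eigenvector of the translation operator. It follows that the ground-state expectation values
$$C^a=\langle\sigma_j^a\sigma_{j+1}^a\rangle$$
depend neither on $j$ nor on the choice of ground state, and are real analytic on the cone.

As in \cite{hr}, these three functions reduce to one. Put
\begin{equation}\label{kdef}
E=J_xJ_y+J_xJ_z+J_yJ_z,\qquad
\mathbf K=\frac12\sum_{j=1}^L\sum_aJ_a\big(\sigma_j^a\sigma_{j+1}^a-1\big).
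\end{equation}
Near the cone, the largest eigenvalue $K$ of $\mathbf K$ in the even sector is simple. On the cone, $K=0$, and the Hellmann--Feynman theorem gives $\partial K/\partial J_a=L(C^a-1)/2$. Since $dK$ must be proportional to $dE$ there, we can define $f_n$ by
\begin{equation}\label{hf}
dK=-\frac{Lf_n}{2(J_x+J_y+J_z)}\,dE.
\end{equation}
In the parametrization \eqref{par}, this says that
$$C^x=1-\frac{(1-\zeta)^2f_n}{\zeta^2+3},\qquad C^y=1-\frac{(1+\zeta)^2f_n}{\zeta^2+3},\qquad C^z=1-\frac{4f_n}{\zeta^2+3},$$
so $f_n$ has the same meaning as in \cite{hr}.

\subsection{The tau function formula}
The functions $s_n(z)$, $n\in\mathbb Z$, are defined by $s_0=s_1=1$ and the Toda-type recursion
\begin{multline}\label{toda}
8(2n+1)^2\frac{s_{n+1}s_{n-1}}{s_n^2}+2z(z-1)(9z-1)^2(\log s_n)''+2(3z-1)^2(9z-1)(\log s_n)'\\
=4(3n+1)(3n+2)+n(5n+3)(9z-1).
\end{multline}
The functions $\bar s_n(z)$ are defined by $\bar s_0=1$, $\bar s_1=3$ and the same recursion, with $(n-1)(5n+4)$ in place of $n(5n+3)$. The following result is \cite[Thm.\ 2.3]{hr} with its hypothesis removed.

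\begin{theorem}\label{main}
For every $n\geq0$, $f_n$ is the rational function
$$f_n=\frac{(\zeta^2+3)(\zeta^2-3)}{(\zeta^2-1)^2}-\frac{2\zeta^2(\zeta^2+3)}{(2n+1)^2(\zeta^2-1)^2}\,
\frac{\bar s_n(\zeta^{-2})\bar s_{-n-1}(\zeta^{-2})}{s_n(\zeta^{-2})s_{-n-1}(\zeta^{-2})}.$$
\end{theorem}

\subsection{A rational recursion}
We will compute both sides of Theorem \ref{main} from the recursion
\begin{subequations}\label{rec}
\begin{align}
(1-p_n^2)\,t_{n+1}&=(1-q_n^2)\,t_n,\label{reca}\\
(2n+3)\,p_{n+1}&=q_n+(2n+2)\,t_{n+1}p_n,\label{recb}\\
(2n+3)\,q_{n+1}&=p_n+(2n+2)\,q_n/t_{n+1},\label{recc}
\end{align}
\end{subequations}
with initial values
\begin{equation}\label{init}
p_0=\frac1\zeta,\qquad q_0=\frac{3-\zeta^2}{2\zeta^2},\qquad t_0=\frac\zeta3.
\end{equation}
At $\zeta=3$ the solution is
\begin{equation}\label{three}
p_n=-q_n=\frac1{6n+3},\qquad t_n=1.
\end{equation}
Thus, \eqref{rec} defines non-zero rational functions of $\zeta$ for all $n\geq0$. We note that \eqref{recb} and \eqref{recc} together are equivalent to
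\begin{subequations}\label{lin}
\begin{align}
p_{n+1}+t_{n+1}q_{n+1}&=t_{n+1}p_n+q_n,\label{lina}\\
(2n+3)(p_{n+1}-t_{n+1}q_{n+1})&=(2n+1)(t_{n+1}p_n-q_n).\label{linb}
\end{align}
\end{subequations}

\begin{proposition}\label{propf}
For $n\geq0$,
$$f_n=\frac{\zeta^2+3}{(\zeta^2-1)^2}\big(\zeta^2-3+2\zeta^3p_nq_n\big).$$
\end{proposition}

\begin{proposition}\label{props}
For $n\geq0$,
$$p_n=\frac{\zeta^{-n-1}}{2n+1}\,\frac{\bar s_n(\zeta^{-2})}{s_n(\zeta^{-2})},\qquad
q_n=-\frac{\zeta^{n}}{2n+1}\,\frac{\bar s_{-n-1}(\zeta^{-2})}{s_{-n-1}(\zeta^{-2})}.$$
\end{proposition}

Theorem \ref{main} follows by inserting the second proposition into the first. As an illustration, the recursion gives $t_1=(\zeta^2+3)/4\zeta$ and
$$p_1=\frac1{\zeta^2},\quad q_1=\frac{5-\zeta^2}{\zeta(\zeta^2+3)},\quad
p_2=\frac2{\zeta(\zeta^2+1)},\quad q_2=\frac{21+14\zeta^2-3\zeta^4}{\zeta^2(\zeta^4+6\zeta^2+25)}.$$
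Hence,
$$f_1=1,\qquad f_2=\frac{(\zeta^2+3)^3}{(\zeta^2+1)(\zeta^4+6\zeta^2+25)},$$
in agreement with the values found by diagonalization in \cite{hr}.

\section{Computation of the correlation functions}\label{computation}

\subsection{The eight-vertex model}
Let $\wp$ be the Weierstrass function of a rectangular lattice $\Gamma$, with half-periods $\omega_z>0$, $\omega_x\in\ti\mathbb R_{>0}$ and $\omega_y=\omega_x+\omega_z$. The values $e_a=\wp(\omega_a)$ satisfy $e_x<e_y<e_z$. Let $w_a(u)$ be the odd meromorphic square root of $\wp(u)-e_a$ that behaves as $1/u$ at the origin. For $0<\eta<\omega_z$, we write the eight-vertex $R$-matrix in Sklyanin's form \cite{sk},
$$R(u)=\frac12\Big(1+\sum_a\frac{w_a(u)}{w_a(\eta)}\,\sigma^a\otimes\sigma^a\Big).$$
Then $R(\eta)$ is the permutation operator $\Pi$, and $R(-\eta)=1-\Pi$. We take
$$J_a=w_a(2\eta).$$
In Appendix \ref{app} we verify the standard identities
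\begin{gather}
E=\wp(\eta)-\wp(2\eta),\qquad \Pi R'(\eta)=\frac12\sum_aJ_a(\sigma^a\otimes\sigma^a-1),\label{eh}\\
R(\eta+u)R(\eta-u)=\rho(u),\qquad\text{where}\quad\rho(u)=1+\frac{E}{\wp(u)-\wp(\eta)}.\label{unit}
\end{gather}
For fixed $\eta$, the transfer matrices
$$\mathbf T(u)=\operatorname{Tr}_0\big(R_{01}(u)\dotsm R_{0L}(u)\big)$$
commute, and $\mathbf T(\eta)^{-1}\mathbf T'(\eta)$ is the sum of $\Pi R'(\eta)$ over neighbouring sites \cite[Ch.\ 10]{b2}. By \eqref{eh}, this sum is $\mathbf K$.

The supersymmetric point is $\eta_0=2\omega_z/3$. There, $E=0$ and $J_x>J_y>|J_z|$. We scale $\Gamma$ so that $J_x+J_y=2$ at $\eta_0$. Then \eqref{par} holds at $\eta_0$, with $0<\zeta<1$. The number $\zeta$ determines the differences $e_a-e_b=J_b^2-J_a^2$, and hence the lattice. So $\zeta$ runs through an interval as the shape of $\Gamma$ varies. By analyticity, it is enough to prove Proposition \ref{propf} on that interval, and we fix $\Gamma$ from now on.

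Let $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ be the vertex weights, that is, the entries of $R$ in Baxter's notation. Suppose that they are non-zero and satisfy
\begin{equation}\label{hlc}
(\mathsf a^2+\mathsf{ab})(\mathsf b^2+\mathsf{ab})=(\mathsf c^2+\mathsf{ab})(\mathsf d^2+\mathsf{ab}),\qquad \mathsf{cd}=\zeta\,\mathsf{ab}.
\end{equation}
Then \cite[Thm.\ 1.1]{hl} states that the transfer matrix acts as $(\mathsf a+\mathsf b)^L$ on the ground states of the chain \eqref{par}. At $\eta_0$, our weights satisfy \eqref{hlc} and $\mathsf a+\mathsf b=1$; see Appendix \ref{app}.

Let $n\geq1$. For $\eta$ near $\eta_0$, let $\Psi$ be a real unit ground-state vector in the even sector, depending analytically on $\eta$. The transfer matrix preserves this sector and commutes with $\mathbf K$, so $\mathbf T(u)\Psi=\Lambda(u)\Psi$. The facts above give
\begin{equation}\label{lam}
K=\frac{\Lambda'(\eta)}{\Lambda(\eta)},\qquad \Lambda\big|_{\eta=\eta_0}\equiv1.
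\end{equation}

\subsection{The inversion relation}
All $\cO$-terms below refer to $u\to0$.

\begin{lemma}\label{invl}
The eigenvalue $\Lambda(u)$ is a polynomial in $\wp(u)$ of degree at most $n$, with coefficients analytic in $\eta$. It satisfies
\begin{equation}\label{inv}
\Lambda(u+\eta)\Lambda(u-\eta)=\rho(u)^L+\cO(u^L).
\end{equation}
\end{lemma}

\begin{proof}
Expand $\mathbf T(u)$ in tensor products of Pauli matrices. A product with $N_a$ factors $\sigma^a$ comes with a constant multiple of $\prod_a(w_a(u)/w_a(\eta))^{N_a}$. The constant is an auxiliary trace, which vanishes unless $N_x,N_y,N_z$ have the same parity. If they are odd, the product is an antisymmetric matrix and does not contribute to $\Lambda(u)=\Psi^{\mathrm t}\,\mathbf T(u)\Psi$. If they are even, the coefficient is a polynomial in $\wp(u)$ of degree at most $n$. This proves the first statement.

The operator $\mathbf T(u+\eta)\mathbf T(u-\eta)$ is the trace of $M_1\dotsm M_L$ over two auxiliary spaces $0$ and $\bar0$, where
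$$M_j=R_{0j}(u+\eta)R_{\bar0j}(u-\eta).$$
On the antisymmetric vector of these two spaces, $\sigma_{\bar0}^a$ acts as $-\sigma_0^a$. Thus $R_{\bar0j}(u-\eta)$ acts there as $R_{0j}(\eta-u)$, and $M_j$ acts as $\rho(u)$ by \eqref{unit}. All the $M_j$ are therefore block triangular, and the antisymmetric block contributes $\rho(u)^L$ to the trace. At $u=0$,
$$M_j=\Pi_{0j}(1-\Pi_{\bar0j})=(1-\Pi_{0\bar0})\Pi_{0j}$$
has antisymmetric image. Hence the other diagonal block of each $M_j$ is $\cO(u)$, and these blocks contribute $\cO(u^L)$.
\end{proof}

We now differentiate at $\eta_0$. From here on, $\eta=\eta_0$ after differentiation, so $3\eta\in\Gamma$. For an elliptic function $F$, we write
$$F^\pm(u)=\tfrac12\big(F(u+\eta)\pm F(u-\eta)\big).$$
If $F$ is even, then $F^+$ and $F^-$ are the even and odd parts of $F(\eta+u)$. Let $\mathcal E$ be the space of even elliptic functions for $\Gamma$ with no poles outside $\Gamma+\mathbb Z\eta$, and put
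$$X(u)=\wp(u)-\wp(\eta).$$

\begin{lemma}\label{gl}
For each $n\geq0$, there are $G_n\in\mathcal E$ and a constant $h_n$ such that
\begin{equation}\label{gexp}
G_n=\cO(u^{-2n}),\qquad G_n^+=\cO(u^{2n+2}),\qquad G_n^-=\frac1u+h_nu+\cO(u^3)
\end{equation}
and
\begin{equation}\label{hn}
f_n=\frac{\zeta^2+3}{(\zeta^2-1)^2}\,(h_n-h_0).
\end{equation}
The function $G_0$ differs from $\wp'(\eta)/X$ by a constant.
\end{lemma}

\begin{proof}
The function $\varphi=\wp'(\eta)/X$ has simple poles at $\pm\eta$, with residues $\pm1$. Hence $\varphi(u)+\varphi(u+\eta)+\varphi(u-\eta)$ has no poles, and equals a constant $C$. The function $G_0=\varphi-C/2$ satisfies $2G_0^+=-\varphi=\cO(u^2)$. Since $f_0=0$, this settles the case $n=0$.

For $n\geq1$, let $g=\partial\Lambda/\partial\eta$ at $\eta_0$. It is a polynomial in $\wp$ of degree at most $n$. At $\eta_0$ we have
$$\frac{dE}{d\eta}=3\wp'(\eta),\qquad \wp'(\eta)=-\wp'(2\eta)=2J_xJ_yJ_z=-(\zeta^2-1)^2.$$
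We differentiate the first $L$ Taylor coefficients of \eqref{inv} in $\eta$. Since $\Lambda\equiv1$ and $E=0$ at $\eta_0$, the result is
$$2g^+=3L\varphi+\cO(u^L).$$
So for $G_n=G_0+g/3L$ we have $G_n^+=\cO(u^{2n+1})$. As $G_n^+$ is even, \eqref{gexp} follows, with $h_n-h_0=g'(\eta)/3L$. Finally, \eqref{lam} and \eqref{hf} give
\[g'(\eta)=\frac{dK}{d\eta}=3L\,\frac{(\zeta^2-1)^2}{\zeta^2+3}\,f_n.\qedhere\]
\end{proof}

The homogeneous version of \eqref{gexp} is controlled by positivity.

\begin{lemma}\label{pl}
For $m\geq1$, the polynomials $P$ in $\wp$ of degree at most $m$ with $P^+=\cO(u^{2m})$ form a one-dimensional space. If $P_m$ spans it, then $P_m$ has a pole and $P_m^+$ has a zero of order exactly $2m$ at the origin. Moreover, $G_m-G_{m-1}$ is a multiple of $P_m$.
\end{lemma}

\begin{proof}
We claim that, for $m\geq0$, a polynomial $F$ in $\wp$ of degree at most $m$ with $F^+=\cO(u^{2m+2})$ is zero. Write $F=c_0+\sum_{j=1}^mc_j\wp^{(2j-2)}$. The hypothesis means that $F^{(2i)}(\eta)=0$ for $0\leq i\leq m$. By the Fourier series \eqref{fourier}, there are positive numbers $\nu$ and $\gamma_k$ such that $\wp^{(2l)}(\eta)=\sum_{k\geq1}\gamma_k(k\nu)^{2l}$ for all $l\geq1$. Hence,
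$$0=\sum_{i=1}^m\bar c_iF^{(2i)}(\eta)=\sum_{k\geq1}\gamma_k\Big|\sum_{j=1}^mc_j(k\nu)^{2j-1}\Big|^2.$$
So $c_1=\dots=c_m=0$, and then $c_0=F(\eta)=0$.

The condition $P^+=\cO(u^{2m})$ consists of $m$ linear equations in $m+1$ unknowns, so it has a non-zero solution. By the claim, the solution is unique up to scale and the zero of $P_m^+$ has order exactly $2m$. By the claim for $m-1$, the degree of $P_m$ is exactly $m$. The last statement follows from \eqref{gexp}, since the poles at $\pm\eta$ cancel in $G_m-G_{m-1}$.
\end{proof}

\subsection{Quadratic relations}
For elliptic functions $F$ and $G$, define
\begin{equation}\label{br}
\begin{split}
[F,G]&=-\frac12\sum_{\substack{i,j\in\{-1,0,1\}\\ i\neq j}}F(u+i\eta)\,G(u+j\eta)\\
&=F^-G^--F^+G^+-FG^+-GF^+.
\end{split}
\end{equation}
The first expression shows that $[F,G]$ is elliptic for the finer lattice $\Gamma+\mathbb Z\eta$. The second gives its behaviour at the origin.

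If $F,G\in\mathcal E$, then $[F',G']$ is even and has poles only on $\Gamma+\mathbb Z\eta$. It is therefore a polynomial in the Weierstrass function of that lattice or, equivalently, in
$$\xi(u)=\frac{\zeta^2-3-X(u)-X(u+\eta)-X(u-\eta)}{2\zeta^3}.$$
We denote this polynomial by $\{F,G\}$. Its degree is half the order of the pole of $[F',G']$ at the origin.

By \eqref{half}, the values of $\xi$ at $\omega_x,\omega_y,\omega_z$ are
\begin{equation}\label{kappa}
\xi_x=1,\qquad\xi_y=-1,\qquad\xi_z=\kappa:=\frac{\zeta^4+18\zeta^2-27}{8\zeta^3}.
\end{equation}
They are distinct for $0<\zeta<1$, since
\begin{equation}\label{kf}
\kappa\mp1=\frac{(\zeta\pm1)(\zeta\mp3)^3}{8\zeta^3}.
\end{equation}
For $F\in\mathcal E$, we have $F'(\omega_a)=0$ and $F'(\omega_a-\eta)=-F'(\omega_a+\eta)$. Thus,
\begin{equation}\label{eval}
\{F,G\}(\xi_a)=v_a(F)\,v_a(G),\qquad\text{where}\quad v_a(F)=F'(\omega_a+\eta).
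\end{equation}

\begin{lemma}\label{deg}
Let $n\geq0$ and $m\geq1$.
\begin{enumerate}[\upshape(a)]
\item We have $[G_n',G_n']=u^{-4}-2h_nu^{-2}+\cO(1)$.
\item The polynomial $\{P_m,P_m\}$ has degree exactly one, and $\{P_m,P_{m+1}\}$ has degree exactly two.
\item The polynomials $\{P_m,G_{m-1}\}$ and $\{P_m,G_m\}$ have degree at most one, and $(2m-1)\{P_m,G_{m-1}\}+(2m+1)\{P_m,G_m\}$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the second line of \eqref{br}, together with \eqref{gexp} and Lemma \ref{pl}. In (a), the only singular term is the square of $(G_n^-)'$. In (b), the only singular terms are $-2P_m'(P_m^+)'$ and $-P_{m+1}'(P_m^+)'$, respectively. Their poles have order exactly two and four.

For (c), let $P=P_m$, and let $G$ be $G_{m-1}$ or $G_m$. In both cases, $P$ and $G$ are $\cO(u^{-2m})$, while $P^+$ and $G^+$ are $\cO(u^{2m})$. Let $\alpha$ and $\beta$ be the values of $PG^+$ and $GP^+$ at $u=0$, and write $P^-=hu+\cO(u^3)$. Then
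$$[P',G]=\frac{h+2m(\alpha-\beta)}u+\cO(1),\qquad [P',G']=\frac{4m^2(\alpha+\beta)-h}{u^2}+\cO(1).$$
An elliptic function cannot have a single simple pole, so $h=2m(\beta-\alpha)$. If $G=G_{m-1}$, then $\beta=0$, and the coefficient of $u^{-2}$ in $[P',G']$ is $-(2m+1)h$. If $G=G_m$, then $\alpha=0$, and the coefficient is $(2m-1)h$. These cancel in the stated combination.
\end{proof}

\subsection{Proof of Proposition \ref{propf}}
In this subsection, we define numbers $p_n$ and $q_n$ by
$$v_x(G_n)=2\zeta^3(p_n+q_n),\qquad v_y(G_n)=(-1)^n\,2\zeta^3(p_n-q_n).$$
By Lemma \ref{deg}(b) and \eqref{eval}, $v_x(P_{n+1})^2\neq v_y(P_{n+1})^2$. We may thus normalize $P_{n+1}$ so that
$$v_x(P_{n+1})=1-t_{n+1},\qquad v_y(P_{n+1})=(-1)^n(1+t_{n+1}),$$
for some $t_{n+1}\neq0$. We will show that these numbers are the ones given by \eqref{rec} and \eqref{init}.

First we relate them to $h_n$. We have $2\zeta^3\xi=-u^{-2}+\xi_*+\cO(u^2)$ for a constant $\xi_*$. By Lemma \ref{deg}(a), $\{G_n,G_n\}/4\zeta^6$ is a monic quadratic, in which the coefficient of $\xi$ is $(h_n-\xi_*)/\zeta^3$. By \eqref{eval}, its values at $\pm1$ are $(p_n\pm q_n)^2$. Hence,
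\begin{gather}
\{G_n,G_n\}=4\zeta^6\big(\xi^2+2p_nq_n\xi+p_n^2+q_n^2-1\big),\label{gg}\\
h_n=\xi_*+2\zeta^3p_nq_n.\label{hpq}
\end{gather}

Next, write $P=P_{n+1}$ and $t=t_{n+1}$. Applying $v_x$ and $v_y$ to the relation $G_{n+1}-G_n\in\mathbb CP$ shows that $(q_{n+1}-p_n,\,p_{n+1}-q_n)$ is a multiple of $(1,-t)$. This is \eqref{lina}. The linear polynomials in Lemma \ref{deg} are determined by their values at $\pm1$:
\begin{align*}
\{P,P\}&=1+t^2-2t\xi,\\
\{P,G_n\}&=2\zeta^3\big(p_n-tq_n+(q_n-tp_n)\xi\big),\\
\{P,G_{n+1}\}&=2\zeta^3\big(q_{n+1}-tp_{n+1}+(p_{n+1}-tq_{n+1})\xi\big).
\end{align*}
So Lemma \ref{deg}(c) is \eqref{linb}.

To obtain \eqref{reca}, we use the third half-period. By \eqref{eval}, the cubic
$$\{P,P\}\{G_n,G_n\}-\{P,G_n\}^2$$
vanishes at $1$, $-1$ and $\kappa$, so it equals $-8\zeta^6t(\xi^2-1)(\xi-\kappa)$. At $\xi=0$, this reads $(tp_n+q_n)^2=t^2-2\kappa t+1$. In other words, $t_{n+1}$ is a root of
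$$\Phi_n(T)=T^2-2\kappa T+1-(p_nT+q_n)^2.$$
For $n\geq1$, the equation $\Phi_{n-1}(t_n)=0$ and \eqref{lina} show that $1/t_n$ is a root of $\Phi_n$ as well. We claim that
\begin{equation}\label{fact}
\Phi_n(T)=(1-p_n^2)(T-t_{n+1})(T-1/t_n).
\end{equation}

This is clear unless $t_nt_{n+1}=1$. In that case, $F=P_n+t_nP_{n+1}$ satisfies $v_x(F)=v_y(F)=0$. The polynomial $\{F,P_n\}$ has degree exactly two and vanishes at $\pm1$, so it does not vanish at $\kappa$. Thus $v_z(F)\neq0$. The polynomial $\{F,G_n\}$ has degree at most one and vanishes at $\pm1$, so it is zero. Thus $v_z(G_n)=0$. By \eqref{gg}, the discriminant of $\Phi_n$ is
$$4\big(\kappa^2+2\kappa p_nq_n+p_n^2+q_n^2-1\big)=v_z(G_n)^2/\zeta^6=0.$$
So the root is double, and \eqref{fact} holds in this case too.

Setting $T=0$ in \eqref{fact} gives \eqref{reca} for $n\geq1$. Since $\kappa^2\neq1$, the polynomial $\Phi_n$ is non-zero. Hence $p_n^2\neq1$, and \eqref{reca} determines $t_{n+1}$.

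It remains to find the initial values. We have $G_0'=-\wp'(\eta)X'/X^2$, and $P_1$ is proportional to $X$. By \eqref{half} and $\wp'(\eta)=2J_xJ_yJ_z$, it follows that $v_a(G_0)=d_a$ and that $v_a(P_1)$ is proportional to $d_a/J_a^2$. Here $d_a=(J_a-J_b)(J_a-J_c)$, so
$$d_x=\zeta(1+\zeta)(3-\zeta),\qquad d_y=-\zeta(1-\zeta)(3+\zeta).$$
This gives $p_0$ and $q_0$ as in \eqref{init}, and $t_1=(\zeta^2+3)/4\zeta$, as required by \eqref{reca} with $t_0=\zeta/3$. Since $2\zeta^3p_0q_0=3-\zeta^2$, Proposition \ref{propf} now follows from \eqref{hn} and \eqref{hpq}.\qed

\section{Connection to the tau functions}\label{tau}

\subsection{Symmetries of the recursion}
We now regard $p_n$, $q_n$, $t_n$ and $\kappa$ as rational functions of $\zeta$. The identity \eqref{fact} holds on an interval and hence identically. It also holds for $n=0$, because $\Phi_0(t_1)=0$ and \eqref{reca} gives the product of the roots. Comparing coefficients in \eqref{fact}, we can define $r_n$ by
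\begin{equation}\label{vieta}
\begin{split}
(1-p_n^2)\,t_{n+1}&=(1-q_n^2)\,t_n=\kappa+p_nq_n+r_n,\\
(1-p_n^2)/t_n&=(1-q_n^2)/t_{n+1}=\kappa+p_nq_n-r_n.
\end{split}
\end{equation}
We extend all four sequences to negative indices by
$$p_{-n-1}=q_n,\qquad q_{-n-1}=p_n,\qquad r_{-n-1}=r_n,\qquad t_{-n}=t_n.$$
The relations \eqref{vieta} are invariant under $n\mapsto-n-1$. The relations \eqref{lin} are invariant under $n\mapsto-n-2$, and are trivial for $n=-1$. So they all hold for $n\in\mathbb Z$, as do \eqref{rec} and \eqref{three}.

For $n\in\mathbb Z$, we abbreviate $p=p_n$, $q=q_n$, $r=r_n$, $t=t_{n+1}$ and $L=2n+1$. Multiplying the two lines of \eqref{vieta} gives
\begin{equation}\label{rsq}
r^2=p^2+q^2+2\kappa pq+\kappa^2-1=(p+q)^2+(\kappa-1)(\kappa+1+2pq).
\end{equation}
By \eqref{three} and \eqref{kf}, the last term has a zero of order exactly three at $\zeta=3$. It cannot cancel a square, so $r\not\equiv0$.

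Put
\begin{equation}\label{ab}
A=L(tp-q),\qquad B=tp+q.
\end{equation}
From \eqref{vieta} we get
\begin{equation}\label{conic}
B^2=t^2-2\kappa t+1,\qquad r=t-\kappa-pB,
\end{equation}
and therefore
\begin{equation}\label{pqr}
2Ltp=LB+A,\qquad 2Lq=LB-A,\qquad 2Ltr=L(t^2-1)-AB.
\end{equation}
By \eqref{lin} and \eqref{vieta}, the relations \eqref{ab}--\eqref{pqr} remain true, \emph{with the same $t$, $A$ and $B$}, after the substitution
\begin{equation}\label{sub}
(p,q,r,L)\longmapsto(q_{n+1},\,p_{n+1},\,r_{n+1},\,-L-2).
\end{equation}

\subsection{Differential relations}
We write $\dot F=\partial F$, where
$$\partial=\frac{(\zeta^2-1)(\zeta^2-9)}{4\zeta^2}\,\frac d{d\zeta}.$$
Since $d\kappa/d\zeta=(\zeta^2-9)^2/8\zeta^4$, it follows from \eqref{kf} that $\dot\kappa=2(\kappa^2-1)$.

\begin{lemma}\label{ode}
For all $n\in\mathbb Z$,
\begin{equation}\label{top}
\dot p=(\kappa+Lr)p+q,\qquad\dot q=(\kappa-Lr)q+p.
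\end{equation}
Moreover, $\dot r=2\kappa r+L(p^2-q^2)$ and $\dot t=AB+t^2-1$.
\end{lemma}

\begin{proof}
For $n=0$, \eqref{vieta} gives $r_0=(\zeta^2-1)(\zeta^2-9)/8\zeta^3$. Both sides of the first equation in \eqref{top} then equal $-2r_0/\zeta$, and both sides of the second equal $-6r_0/\zeta^2$.

We show that, for any fixed $n$, \eqref{top} is equivalent to the system
\begin{equation}\label{sys}
\begin{gathered}
\dot t=AB+t^2-1,\qquad\dot B=(t-\kappa)A+(t+\kappa)B,\\
2t(\dot A-\kappa A)=A(AB-2)+L(L+2)B(t^2-1).
\end{gathered}
\end{equation}
Assume \eqref{top}, and put $\epsilon=\dot t-AB-t^2+1$. By \eqref{ab} and \eqref{conic},
$$\dot B=p(\dot t+1)+tq+\kappa B+rA=p\epsilon+(t-\kappa)A+(t+\kappa)B.$$
On the other hand, differentiating the first relation in \eqref{conic} gives
$$B\dot B=(t-\kappa)\dot t-2t(\kappa^2-1)=(t-\kappa)(\epsilon+AB)+(t+\kappa)B^2.$$
Comparing the two, we find $(t-\kappa-pB)\epsilon=r\epsilon=0$. So $\epsilon=0$, which proves the first line of \eqref{sys}. It follows that
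$$\dot A-\kappa A=L^2rB+Lp(AB-2)+LtB,$$
and \eqref{pqr} turns this into the second line. Conversely, $\dot t$, $\dot A$ and $\dot B$ determine $\dot p$ and $\dot q$ through \eqref{ab}. So the same computation shows that \eqref{sys} implies \eqref{top}.

The substitution \eqref{sub} leaves \eqref{sys} unchanged, and it turns \eqref{top} for $n$ into \eqref{top} for $n+1$. These two statements are therefore equivalent, and \eqref{top} holds for all $n$. The formula for $\dot r$ follows by differentiating \eqref{rsq}.
\end{proof}

Let $\Delta F_n=F_{n+1}-2F_n+F_{n-1}$, and define
$$\cD F=(\partial-2\kappa)(\dot F/F),$$
so that $\cD(FG)=\cD F+\cD G$.

\begin{lemma}\label{second}
For all $n\in\mathbb Z$,
\begin{align}
\cD p_n&=(1-p_n^2)\Big((L^2-4)\frac{p_{n+1}p_{n-1}}{p_n^2}-L^2\Big),\label{dp}\\
\cD(1-p_n^2)&=-\Delta\big((2n+1)^2p_n^2\big).\label{dpp}
\end{align}
\end{lemma}

\begin{proof}
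By Lemma \ref{ode}, $\dot p/p=\kappa+Lr+q/p$, and hence
$$p^2\,\cD p=L^2p^2(p^2-q^2)-p^2-q^2-2(\kappa+Lr)pq.$$
Solving \eqref{lin} forwards and backwards gives
$$(L+2)p_{n+1}=(L+1)t_{n+1}p+q,\qquad(L-2)p_{n-1}=(L-1)p/t_n-q.$$
We multiply these two relations and use \eqref{vieta} to get
$$(L^2-4)(1-p^2)p_{n+1}p_{n-1}=L^2p^2(1-q^2)-p^2-q^2-2(\kappa+Lr)pq.$$
This exceeds $p^2\,\cD p$ by $L^2p^2(1-p^2)$, which proves \eqref{dp}.

For \eqref{dpp}, let $Y_n=L^2pq+Lr$. By Lemma \ref{ode},
\begin{equation}\label{dy}
(\partial-2\kappa)Y_n=L^2(p^2+q^2)+L^2(p^2-q^2)=2L^2p^2.
\end{equation}
From \eqref{pqr} and its image under \eqref{sub},
\begin{align*}
4tY_n&=L^2B^2-A^2+2L(t^2-1)-2AB,\\
4tY_{n+1}&=(L+2)^2B^2-A^2+2(L+2)(t^2-1)+2AB.
\end{align*}
Subtracting, and using \eqref{conic} and the formula for $\dot t$, we obtain
\begin{equation}\label{ydiff}
Y_{n+1}-Y_n=(L+1)\Big(t+\frac1t-2\kappa\Big)+\frac{\dot t}t.
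\end{equation}
Moreover, \eqref{vieta} and \eqref{top} give
\begin{align*}
(L+1)t_{n+1}-\frac{L-1}{t_n}&=\frac{2(\kappa+Lr+pq)}{1-p^2}=2(\kappa+Lr)-\partial\log(1-p^2),\\
\frac{L+1}{t_{n+1}}-(L-1)t_n&=\frac{2(\kappa-Lr+pq)}{1-q^2}=2(\kappa-Lr)-\partial\log(1-q^2),\\
\partial\log(t_{n+1}/t_n)&=\partial\log(1-q^2)-\partial\log(1-p^2).
\end{align*}
By \eqref{ydiff}, the three left-hand sides add up to $\Delta Y_n+4\kappa$. Hence,
$$\Delta Y_n=-2\,\partial\log(1-p_n^2).$$
Applying $\partial-2\kappa$ and using \eqref{dy} gives \eqref{dpp}.
\end{proof}

\subsection{Proof of Proposition \ref{props}}
Let $z=\zeta^{-2}$. Then
$$\dot z=-\frac{(1-z)(1-9z)}{2\zeta},\qquad\ddot z-2\kappa\dot z=\frac{(1-z)(1-9z)(1-3z)^2}4.$$
With primes denoting $z$-derivatives, it follows that
$$\cD F=\frac{(1-z)(1-9z)}4\Big(z(1-z)(1-9z)(\log F)''+(1-3z)^2(\log F)'\Big).$$
In particular,
$$\cD\zeta=-\tfrac12(1-z)(1-9z),\qquad\cD(1-z)=-\tfrac14(1-5z)(1-9z).$$
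After multiplication by $(1-z)/8$, the recursions for $s_n$ and $\bar s_n$ thus take the form
\begin{subequations}\label{td}
\begin{align}
L^2(1-z)\frac{s_{n+1}s_{n-1}}{s_n^2}&=\cD s_n+\theta_n,\label{tda}\\
L^2(1-z)\frac{\bar s_{n+1}\bar s_{n-1}}{\bar s_n^2}&=\cD\bar s_n+\theta_n-(n+1)\cD\zeta,\label{tdb}
\end{align}
\end{subequations}
where $\theta_n$ is $(1-z)/8$ times the right-hand side of \eqref{toda}. It satisfies
$$\theta_0=1-z,\qquad\theta_1=9(1-z^2),\qquad\Delta\theta_n=\tfrac14(1-z)(31+45z)=8+\cD(1-z).$$

Define $S_n$ and $\bar S_n$, $n\in\mathbb Z$, by
$$S_0=S_1=1,\qquad(1-z)\frac{S_{n+1}S_{n-1}}{S_n^2}=1-p_n^2,\qquad\bar S_n=(2n+1)\zeta^{n+1}p_nS_n.$$
By \eqref{three}, these are non-zero rational functions of $\zeta$. We claim that
\begin{equation}\label{ds}
\cD S_n=(2n+1)^2(1-p_n^2)-\theta_n.
\end{equation}
Both sides vanish for $n=0$ and $n=1$, since $p_0^2=p_1=z$. By \eqref{dpp}, both sides have second difference $\cD(1-p_n^2)-\cD(1-z)$. This proves \eqref{ds}, which says that $S_n$ satisfies \eqref{tda}.

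Adding \eqref{dp} to \eqref{ds} gives
$$\cD\bar S_n+\theta_n-(n+1)\cD\zeta=(L^2-4)(1-p_n^2)\frac{p_{n+1}p_{n-1}}{p_n^2}=L^2(1-z)\frac{\bar S_{n+1}\bar S_{n-1}}{\bar S_n^2}.$$
So $\bar S_n$ satisfies \eqref{tdb}, and $\bar S_0=1$, $\bar S_1=3$. Since no term vanishes identically, the recursions \eqref{td} determine these sequences in both directions. Hence $S_n=s_n(z)$ and $\bar S_n=\bar s_n(z)$ for all $n\in\mathbb Z$. The definition of $\bar S_n$, taken at $n$ and at $-n-1$, is then Proposition \ref{props}. This completes the proof of Theorem \ref{main}.\qed

\appendix

\section{Elliptic function identities}\label{app}

We use the following classical facts \cite[Ch.\ 20]{ww}. One has $\wp'=-2w_xw_yw_z$, and hence $w_a'=-w_bw_c$. Translation by $2\omega_a$ fixes $w_a$ and changes the signs of $w_b$ and $w_c$. Translation by a half-period is given by
\begin{equation}\label{shift}
\wp(u+\omega_a)=e_a+\frac{(e_a-e_b)(e_a-e_c)}{\wp(u)-e_a}.
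\end{equation}
With $\nu=\pi/|\omega_x|$, the function $\wp(u)$ differs by a constant from the sum of $\frac{\nu^2}4\sinh^{-2}\big(\frac\nu2(u-2l\omega_z)\big)$ over $l\in\mathbb Z$. Expanding each term in exponentials gives
\begin{equation}\label{fourier}
\wp(u)=\text{const}+\nu^2\sum_{k=1}^\infty\frac{k\cosh\big(k\nu(\omega_z-u)\big)}{\sinh(k\nu\omega_z)},\qquad0<\operatorname{Re}u<2\omega_z.
\end{equation}

\subsection*{Proof of \eqref{eh}}
The functions $w_b(2u)+w_c(2u)$ and $-w_a'(u)/w_a(u)$ are odd and elliptic. Each has only simple poles, at $0$ and $\omega_a$, with residues $1$ and $-1$. They are therefore equal, and
\begin{equation}\label{dup}
J_b+J_c=-\frac{w_a'(\eta)}{w_a(\eta)}=\frac{w_b(\eta)w_c(\eta)}{w_a(\eta)}.
\end{equation}
It follows that
$$E=(J_a+J_b)(J_a+J_c)-J_a^2=w_a(\eta)^2-w_a(2\eta)^2=\wp(\eta)-\wp(2\eta).$$
The operators $\Sigma_a=\sigma^a\otimes\sigma^a$ satisfy $\Sigma_a^2=1$ and $\Sigma_a\Sigma_b=-\Sigma_c$. By \eqref{dup},
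$$\Pi R'(\eta)=-\frac14\sum_a(J_b+J_c)(1+\Sigma_a-\Sigma_b-\Sigma_c)=\frac12\sum_aJ_a(\Sigma_a-1).$$

\subsection*{Proof of \eqref{unit}}
Put $U_a=w_a(\eta+u)/w_a(\eta)$ and $V_a=w_a(\eta-u)/w_a(\eta)$. The coefficient of $\Sigma_a$ in $4R(\eta+u)R(\eta-u)$ is $U_a+V_a-U_bV_c-U_cV_b$. Its residues at $u=\pm\eta$ vanish by \eqref{dup}, so it is constant. It changes sign under $u\mapsto u+2\omega_b$, so it is zero.

The product is thus a scalar. This scalar is even and elliptic, has at most simple poles at $\pm\eta$, and equals $1$ at $u=0$. For $\eta\neq\eta_0$ it vanishes at $u=2\eta$, because $R(-\eta)$ is singular. These properties characterize $\rho(u)$. The case $\eta=\eta_0$ follows by continuity.

\subsection*{The supersymmetric point}
Let $\eta=\eta_0$. Then $\wp(\eta)-e_a=J_a^2$. Since $E=0$, we also have
$$(J_a+J_b)(J_a+J_c)=J_a^2,\qquad d_a=(J_a-J_b)(J_a-J_c)=J_a^2+2J_bJ_c.$$
Hence $(e_a-e_b)(e_a-e_c)=J_a^2d_a$, and \eqref{shift} gives
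\begin{equation}\label{half}
X(\omega_a)=-J_a^2,\qquad X(\omega_a\pm\eta)=2J_bJ_c,\qquad X'(\omega_a+\eta)=-\wp'(\eta)\,\frac{d_a}{J_a^2}.
\end{equation}

Finally, we check \eqref{hlc}. With $W_a=w_a(u)/w_a(\eta)$, the vertex weights are
$$\mathsf a=\frac{1+W_z}2,\quad\mathsf b=\frac{1-W_z}2,\quad\mathsf c=\frac{W_x+W_y}2,\quad\mathsf d=\frac{W_x-W_y}2.$$
Using $W_a^2=1+X/J_a^2$ and \eqref{par}, we find
$$\mathsf{ab}=-\frac X{4J_z^2},\qquad\mathsf{cd}=\zeta\,\mathsf{ab},\qquad\mathsf c^2+\mathsf d^2=1-(1+\zeta^2)\,\mathsf{ab}.$$
So the weights are non-zero for generic $u$, and both sides of the first equation in \eqref{hlc} equal $\mathsf{ab}$.

\end{document}
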